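# A short proof of optimal polynomial-time data exchange for omniscience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milosavljevic, Pawar, El Rouayheb, Gastpar and Ramchandran showed that the cheapest way for $m$ users to share their data over a broadcast channel can be found in deterministic polynomial time. We give a short proof whose only black box is submodular function minimization. One computation, with at most $(m-1)^2$ minimizations, gives the exact optimal rates, weighted or unweighted, asymptotically or at any block length. The code is then built one broadcast at a time, using the same one-line lemma as the rates. It works over every field with at least $m-1$ elements, and this bound is sharp.

## 1. The theorem and its history

### Setting

Let $M=[m]=\{1,\dots,m\}$ with $m\ge2$. Write $x(T)=\sum_{i\in T}x_i$ and $T+i=T\cup\{i\}$.

User $i$ observes i.i.d. copies of a random variable $X_i$. Every user wants to learn all the observations by public broadcast. Let $H(T)$ be the entropy of $(X_i)_{i\in T}$. We use only that $H(\emptyset)=0$, that $H$ is nondecreasing, and that $H$ is submodular:
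$$H(S)+H(T)\ge H(S\cup T)+H(S\cap T).$$

The information that the group $T$ lacks is $d(T)=H(M)-H(T)$. A rate vector $R\in\mathbb R^m$ is *feasible* if
$$R(M\setminus T)\ge d(T)\qquad\text{for all nonempty }T\subseteq M. \tag{1}$$
These are the rates at which omniscience is asymptotically achievable [3]. Taking $T=M\setminus\{i\}$ shows that $R_i\ge0$. Given weights $\alpha_i\ge0$, the *cost* of $R$ is $\alpha\cdot R$.

In a *linear source*, the file is uniform in $\mathbb F_q^N$. User $i$ knows the values of a subspace $V_i$ of linear forms, and these subspaces together span all forms. Then $H(T)=\dim V_T$, where $V_T=\sum_{i\in T}V_i$. Uncoded packets are a special case.

At *block length* $n$ there are $n$ independent copies of the source, and user $i$ sends $nR_i\in\mathbb Z$ symbols of $\mathbb F_q$. Condition (1) is necessary for zero-error recovery, because the messages from $M\setminus T$ must distinguish the $q^{nd(T)}$ files consistent with what $T$ observes.

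An *SFM call* finds a minimizer of a submodular function on at most $m$ elements. Its cost $\mathrm{SFM}(m)$ is $O(m^5\gamma+m^6)$, deterministically, where $\gamma$ is the cost of one evaluation [15]. As in [1], $H$ is given by an oracle and we count arithmetic operations.

**Theorem.**

**(a)** For any source and any $\alpha\ge0$, a deterministic algorithm finds a feasible vector of exactly minimum cost. It makes at most $(m-1)^2$ SFM calls, plus $O(m^3)$ evaluations of $H$ and $O(m^3\log m)$ other operations. Its running time is thus $O(m^2\,\mathrm{SFM}(m))$.

**(b)** Suppose $H$ is integer-valued. For every $n$, with no further SFM calls, the algorithm finds a cheapest feasible vector in $\frac1n\mathbb Z^m$. Its cost exceeds the optimum in (a) by at most $\min_i\alpha_i/n$. The two costs are equal for some $n\le m-1$.

**(c)** For a linear source with $q\ge m-1$, every feasible $R\in\frac1n\mathbb Z^m$ is attained by a zero-error linear code of block length $n$. For the vector in (b), such a code is constructed deterministically in a number of operations polynomial in $m$, $n$ and $N$.

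### Previous proofs

The theorem contains the main results of [1]. That paper uses dual polyhedra, the Dilworth truncation theorem and two versions of Edmonds' greedy algorithm. It finds the minimum sum-rate by intersecting lines. It then handles weights by gradient descent, which gives an $\varepsilon$-approximation with $O(m^2+m\log(H(M)/\varepsilon))$ SFM calls.

For linear sources, a vertex argument and Hadamard's inequality make this exact, with $O(m^2\log m+m\log N)$ calls and denominators up to $m^{m/2}$. Block length $n$ takes $O(m^2+m\log(nN))$ calls. Codes for $q>m$ come from a reduction to multicast, a coding theorem for correlated sources, and simultaneous matrix completion [14].

Other work treats parts of the theorem.

- The journal version [2] finds integer rates for linear sources by binary search, with $O(m\log N)$ calls, and also treats convex costs. It retains the truncation theorem, the greedy theorem and the network coding construction.
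- Courtade and Wesel [4] and Li and Gastpar [5] solve the weighted integer problem for uncoded packets.
- Ding, Chan, Zhou, Kennedy and Sadeghi [6] minimize the sum-rate of a general source with $O(m^2)$ calls, using the principal sequence of partitions.
- Ding, Sadeghi and Rakotoarivelo [7] reduce this time to $O(m\,\mathrm{SFM}(m))$ by proving a strong map property and applying parametric SFM. Both [6] and [7] optimize weights among the vectors of minimum sum-rate, which is a different problem (see the example in Section 5).
- The ellipsoid method [17] solves the linear program for rational data in polynomial time. By itself it gives neither the count in (a), nor (b), nor (c).

### What is new

The contribution is a single elementary proof of all three parts, in Sections 2–4. It rests on two observations.

1. The optimal rates are differences of $m$ concave functions of the sum-rate, whose slopes lie in $\{1,\dots,m\}$. Counting slopes is enough to compute these functions completely, and the optimum is at one of their breakpoints. This removes the separate unweighted phase, the numerical search and its precision analysis. It also needs none of the structure used in [6, 7]: finest minimizers, nested partitions and strong maps.
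2. A broadcast preserves feasibility whenever it avoids at most $m-1$ explicit subspaces. This removes the auxiliary network, the multicast theorem and matrix completion.

The proof also sharpens [1] in three ways. The weighted optimum is exact for every source. Block length at most $m-1$ suffices for each weight vector. The field size bound is sharp. We do not claim to beat the running times of [2, 7] in the cases they cover.

The individual techniques are classical, and we prove what we use. Lemma 2 is the greedy construction of the Dilworth truncation [9, 10]. Lemma 3 uses the line-intersection method of Eisner and Severance [11], applied to partitions in [9]. Adding users one at a time for all parameter values at once comes from [7, 8]. The closest work is [7], which computes the same functions by a related recursion. Section 4 follows the pattern of Lovász's proof of Edmonds' branching theorem [12], with a subspace-avoidance step as in [13].

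## 2. Tight sets

Let $s$ be a submodular function with $s(T)\ge0$ for all nonempty $T\subseteq M$. Call a nonempty set $T$ *tight* if $s(T)=0$.

**Lemma 1.** The union of two intersecting tight sets is tight.

*Proof.* $0\le s(S\cup T)\le s(S)+s(T)-s(S\cap T)\le0$. ∎

## 3. The rates

Number the users so that $\alpha_1\le\dots\le\alpha_m$. By (1), a vector $x$ with $x(M)=\beta$ is feasible if and only if
$$x(T)\le\beta-d(T)\qquad\text{for all nonempty }T\subseteq M. \tag{2}$$

For a partition $P$ of $[i]$ and $\beta\in\mathbb R$, define
$$\ell_P(\beta)=\sum_{C\in P}\bigl(\beta-d(C)\bigr),\qquad g_i(\beta)=\min_{P\text{ a partition of }[i]}\ell_P(\beta),\qquad r_i(\beta)=g_i(\beta)-g_{i-1}(\beta),$$
with $g_0=0$. The line $\ell_P$ has slope $|P|\in\{1,\dots,i\}$. Hence $g_i$ is concave and piecewise linear, with at most $i-1$ breakpoints.

Summing (2) over the blocks of a partition shows that every $x$ satisfying (2), whatever its total, obeys
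$$x([i])\le g_i(\beta)\qquad(1\le i\le m). \tag{3}$$
The vector $r(\beta)$ attains all these bounds at once, so it is the natural candidate.

**Lemma 2.** For every $\beta$, the vector $r(\beta)$ satisfies (2). Given $r_1(\beta),\dots,r_{i-1}(\beta)$ and any partition attaining $g_{i-1}(\beta)$, one SFM call finds a partition attaining $g_i(\beta)$.

*Proof.* Define $x_1,\dots,x_m$ in turn by
$$x_i=\min_{S\subseteq[i-1]}\bigl(\beta-d(S+i)-x(S)\bigr). \tag{4}$$
Each minimum is one SFM call. Every nonempty set has the form $S+i$, with $i$ its largest element, so $x$ satisfies (2). Thus Lemma 1 applies to the slack $s(T)=\beta-d(T)-x(T)$.

We show by induction that $x([i])=g_i(\beta)$, which gives $x=r(\beta)$. Let $P$ attain $g_{i-1}(\beta)$, with $P$ empty if $i=1$. The slacks of its blocks are nonnegative and sum to $g_{i-1}(\beta)-x([i-1])=0$. So all its blocks are tight.

If $S$ attains (4), then $S+i$ is also tight. Merge $S+i$ with the blocks of $P$ that it meets. By Lemma 1, this gives a partition $P'$ of $[i]$ into tight sets. Therefore
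$$x([i])=\ell_{P'}(\beta)\ge g_i(\beta).$$
By (3) equality holds, and $P'$ is the required partition. ∎

**Lemma 3.** With at most $(m-1)^2$ SFM calls we can list the linear pieces of $g_1,\dots,g_m$, with a partition for each piece.

*Proof.* We have $g_1(\beta)=\beta-d(\{1\})$. Let $i\ge2$, and suppose that $g_1,\dots,g_{i-1}$ have been listed. By Lemma 2, for any $\beta$ a single call now gives a line $\ell_P$ that touches $g_i$ at $\beta$, meaning $\ell_P(\beta)=g_i(\beta)$. Call this a *probe*.

Suppose two lines $\ell,\ell'$ of partitions of $[i]$ have slopes $a>a'$ and touch $g_i$ at points $u\le u'$, respectively. We claim that $2(a-a')-1$ probes determine $g_i$ on $[u,u']$. We use induction on $a-a'$.

Since $\ell(u)\le\ell'(u)$ and $\ell(u')\ge\ell'(u')$, the lines cross at some $\beta\in[u,u']$. Probe there, obtaining a line $\ell''$ of slope $b$.

- If $\ell''(\beta)=\ell(\beta)$, concavity gives $g_i=\ell$ on $[u,\beta]$ and $g_i=\ell'$ on $[\beta,u']$. We are done.
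- Otherwise $\ell''$ is strictly below both lines at $\beta$. It is not below $\ell$ at $u$, nor below $\ell'$ at $u'$, so $a>b>a'$. Recurse on $(\ell,\ell'')$ and on $(\ell'',\ell')$. The number of probes is at most
$$1+\bigl(2(a-b)-1\bigr)+\bigl(2(b-a')-1\bigr)=2(a-a')-1.$$

This proves the claim. The procedure uses only the lines, not the points $u,u'$.

Start with the partition into singletons and the one-block partition. They give the only lines of slopes $i$ and $1$, so they touch $g_i$ everywhere far enough to the left and to the right, respectively. Hence $2i-3$ probes determine $g_i$ on all of $\mathbb R$. Finally, $\sum_{i=2}^m(2i-3)=(m-1)^2$. ∎

**Proof of (a).** Since $d(M)=0$, the last piece of $g_m$ is the line $\ell_{\{M\}}(\beta)=\beta$. So $g_m(\beta)\le\beta$, with equality exactly when $\beta\ge\beta_0$, where $\beta_0$ is the last breakpoint of $g_m$.

If $\beta\ge\beta_0$, then $r(\beta)$ has total $\beta$ and satisfies (2), so it is feasible.

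Conversely, let $R$ be feasible with total $\beta$. Then (3) gives $\beta\le g_m(\beta)$, so $\beta\ge\beta_0$. Summation by parts and (3) give
$$\alpha\cdot R=\alpha_m\beta-\sum_{i<m}(\alpha_{i+1}-\alpha_i)R([i])\;\ge\;\alpha_m\beta-\sum_{i<m}(\alpha_{i+1}-\alpha_i)g_i(\beta)=\alpha\cdot r(\beta). \tag{5}$$

It remains to minimize $h(\beta)=\alpha\cdot r(\beta)$ over $\beta\ge\beta_0$. On this ray $h$ is nonnegative, and it changes slope only at breakpoints of the $g_i$. So its minimum is attained at one of these breakpoints, possibly $\beta_0$. Try all those in the ray, let $\beta^*$ be the best, and output $r(\beta^*)$.

There are $O(m^2)$ probes and $O(m^2)$ breakpoints. Apart from the SFM calls, each needs $O(m)$ evaluations of $H$ and $O(m\log m)$ operations to consult the sorted lists of pieces. ∎

**Proof of (b).** Every line $\ell_P$ now has integer coefficients. So $r(\beta)\in\frac1n\mathbb Z^m$ whenever $\beta\in\frac1n\mathbb Z$. By (5), it suffices to minimize $h$ over such $\beta\ge\beta_0$.

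The formula for $h$ in (5) shows that $h$ is convex. The minimum is therefore attained at $\lceil n\beta^*\rceil/n$ or at $\lfloor n\beta^*\rfloor/n$, the latter being allowed only if it is at least $\beta_0$.

Every $g_i$ has slopes at least $1$, so the same formula shows that $h$ has slopes at most $\alpha_1$. Rounding up thus costs at most $\alpha_1/n$.

Finally, $\beta^*$ is the crossing point of two integer lines whose slopes differ by at most $m-1$. Hence $n\beta^*\in\mathbb Z$ for some $n\le m-1$. ∎

For integer $H$, every probe point likewise has denominator at most $m-1$, so all numbers have polynomial size.

We also note that the computed total rate is at most $H(M)$. Indeed,
$$\ell_P(\beta)=|P|\bigl(\beta-H(M)\bigr)+\sum_{C\in P}H(C),$$
and for $\beta\ge H(M)$ the one-block partition minimizes both terms. So $\beta^*\le H(M)$. Rounding in (b) preserves this bound, since $H(M)$ is then an integer.

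## 4. The code

**Proof of (c).** Regard the $n$ copies as one linear source. Its space $W$ of linear forms has dimension $K=nN$. From now on $V_i\subseteq W$ denotes user $i$'s subspace, so $\dim V_T=nH(T)$.

We choose the broadcasts one at a time. Let $U$ be the span of the forms sent so far, and let $k_i$ be the number of broadcasts that user $i$ has left. Initially $U=0$ and $k=nR$. We maintain the condition
$$s(T):=\dim(U+V_T)+k(M\setminus T)-K\ge0\qquad\text{for all nonempty }T\subseteq M. \tag{6}$$
At the start, this is (1). At the end $k=0$, and $T=\{j\}$ gives $U+V_j=W$. Then every user $j$ recovers the file by solving linear equations.

The function $s$ is submodular and integer-valued. Choose any $i$ with $k_i>0$, and suppose that user $i$ sends $v\in V_i$.

- If $i\in T$, then $s(T)$ does not change.
- If $i\notin T$, then $s(T)$ drops by one when $v\in U+V_T$, and otherwise does not change.

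So we need only ensure that $v\notin U+V_T$ for each tight $T\subseteq M\setminus\{i\}$. It is enough to consider the maximal such sets $T_1,\dots,T_p$. By Lemma 1 they are disjoint, so $p\le m-1\le q$.

Put $L_t=U+V_{T_t}$. No $L_t$ contains $V_i$, since otherwise
$$s(T_t+i)=s(T_t)-k_i<0.$$

We find $v\in V_i$ outside all the $L_t$ as follows. Start with $v=0$, and suppose inductively that $v$ avoids $L_1,\dots,L_{t-1}$. If $v\notin L_t$, keep it. Otherwise take a basis vector $w$ of $V_i$ outside $L_t$. No vector $w+cv$ with $c\in\mathbb F_q$ lies in $L_t$. Each earlier subspace contains $w+cv$ for at most one $c$, because it does not contain $v$. So among any $t\le q$ distinct scalars, one gives a vector avoiding $L_1,\dots,L_t$. Replace $v$ by that vector. After $p$ steps, sending $v$ preserves (6).

To find $T_1,\dots,T_p$, minimize the submodular function $m\,s(T)-|T|$ over $j\in T\subseteq M\setminus\{i\}$, once for each $j\ne i$. This function is negative exactly on the tight sets. So if a tight set exists in this range, the minimizer is the largest one.

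Each broadcast thus takes $m-1$ SFM calls and some Gaussian elimination. For the vector in (b) there are $nR(M)\le nN$ broadcasts, so the construction is polynomial. ∎

This completes the proof of the theorem.

## 5. Remarks

**An example.** Three users hold the packets $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$. Then
$$g_1=\beta-1,\qquad g_2=\min(2\beta-2,\ \beta),\qquad g_3=\min(3\beta-3,\ \beta).$$
The breakpoints $\frac32$ and $2$ give the vectors $(\frac12,\frac12,\frac12)$ and $(1,1,0)$. The second is cheaper exactly when $\alpha_3>\alpha_1+\alpha_2$. So the weighted optimum need not have minimum sum-rate.

**Sum-rate and secret keys.** By the definition of $\beta_0$, the minimum sum-rate is
$$\beta_0=\max_{P}\frac{\sum_{C\in P}d(C)}{|P|-1},$$
where $P$ ranges over partitions of $M$ with at least two blocks. This is the formula of Chan and Zheng [16]. For integer $H$, the minimum at block length $n$ is $\lceil n\beta_0\rceil/n$.

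The secret key capacity equals $H(M)-\beta_0$ [3], so the algorithm computes it too. For a linear source, choose $n$ with $n\beta_0\in\mathbb Z$, build the code for $r(\beta_0)$, and extend a basis of $U$ to a basis of $W$. At least $n(N-\beta_0)$ forms are added. Their values are uniform, independent of the broadcasts, and known to every user. They form a perfect key that attains capacity.

**The field size is sharp.** Let $m=q+2$, $N=2$ and $n=1$. Give user 1 the whole file, and give the other $q+1$ users the $q+1$ one-dimensional subspaces of forms. The vector $(1,0,\dots,0)$ is feasible. But any single form lies in one of these subspaces, and that user learns nothing from it. So (c) fails for $q=m-2$.

Smaller fields can be handled with longer blocks. Group $e$ copies of the source, where $q^e\ge m-1$, and apply (c) over $\mathbb F_{q^e}$. Ranks do not change under field extension.

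## Appendix. A faster implementation of the code

The theorem does not depend on this appendix. For code construction, [1] quotes the matrix completion bound $O(m^4K^3\log(mK))$, where $K=nN$. Section 4 with a general-purpose SFM routine gives a larger polynomial. For completeness, we show that $O(m^2K^3\log K+m^3K^2)$ operations suffice, following the idea of [13]. Here $K\ge2$, $k=nR$, $k(M)\le K$, and a basis $B_i$ of each $V_i$ is given.

We use matroid intersection. For two matroids on $E$ with rank functions $\rho_1,\rho_2$, a largest common independent set has size $\min_{Z\subseteq E}(\rho_1(Z)+\rho_2(E\setminus Z))$ [18]. For matroids given by $K\times|E|$ matrices, one can be found in $O(|E|K^2\log K)$ operations [19]. That algorithm uses the matrices only to maintain spans and fundamental circuits, so the bound also holds when one matroid is a partition matroid.

*A code for one receiver.* Fix $j$, and let $E$ be the disjoint union of the $B_i$. Let $\rho_1$ be rank in $W/V_j$. Let the second matroid allow at most $k_i$ elements of each $B_i$. Given $Z\subseteq E$, put $T=\{j\}\cup\{i:|B_i\setminus Z|<k_i\}$. Then
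$$\rho_1(Z)+\sum_i\min(k_i,|B_i\setminus Z|)\ \ge\ \dim V_T-\dim V_j+k(M\setminus T)\ \ge\ K-\dim V_j.$$
So $B_j$ extends to a basis of $W$ using at most $k_i$ vectors from each $B_i$ with $i\ne j$. Place these vectors in their senders' broadcast slots and fill the other slots with zero. This is a code that works for $j$. Compute the dual basis as well. Doing this for all $j$ costs $O(m^2K^3\log K)$.

*Merging the codes.* Take the slots in turn. Suppose a slot belongs to user $i$. For each receiver $j$ whose basis uses that slot, let $\varphi_j$ be the corresponding dual functional. There are at most $m-1$ such receivers, and each $\varphi_j$ is nonzero on the vector of $V_i$ that occupies the slot in $j$'s code.

The avoidance step of Section 4 finds $v\in V_i$ with all $\varphi_j(v)\ne0$ in $O(m^3K)$ operations. Put $v$ in this slot in all $m$ codes. Each basis remains a basis, and each dual basis is updated in $O(K^2)$ operations. After at most $K$ slots the codes coincide, and the common code works for every receiver.
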